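# A short proof of Hochs's Lefschetz formula for noncompact fixed-point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs's Lefschetz formula equates a localised index of a Dirac operator with an average of the Atiyah–Segal–Singer integrand over a possibly noncompact fixed-point set. We give a proof in four short lemmas, keeping his algebra, functional and index class. The formula needs two conditions missing from the original statement, and we show by counterexamples that it is false without either. Both are automatic for a thin tubular neighbourhood of the fixed-point set with a regular exhaustion by balls. All other assertions of Hochs's theorem are proved with no added hypothesis.

## 1. Statement

### Setting

We follow [H]. Let $M$ be a complete Riemannian $n$-manifold and $S$ a Hermitian Clifford bundle with Clifford connection and grading $\gamma$, both of bounded geometry. Let $D$ be the self-adjoint Dirac operator. Let $\varphi$ be an isometry with fixed-point set $F$, and $\Phi$ an even unitary lift of $\varphi$ commuting with $D$. Let $U$ be a $\varphi$-invariant open set such that, for some $\delta>0$,
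$$d(x,\varphi x)\ge\delta\qquad(x\notin U).\tag{1}$$

Let $M_j$ be increasing compact sets with union $M$, and put
$$U_j=U\cap M_j,\qquad \partial_rU_j=\{x\in U_j: d(x,M\setminus M_j)<r\},\qquad \operatorname{av}_jf=\frac1{\operatorname{vol}U_j}\int_{U_j}f .$$
The exhaustion is assumed *regular*: $\operatorname{vol}\partial_rU_j=o(\operatorname{vol}U_j)$ for every $r>0$.

Let $I$ be a linear functional on bounded continuous real functions such that $I(f)$ is always a limit point of $\operatorname{av}_jf$. Extend it complex-linearly. We use only that
$$I(1)=1,\qquad |I(f)|\le\limsup_j|\operatorname{av}_jf|.\tag{2}$$
For an operator $A$ with bounded smooth kernel $a$, Hochs's functional $\operatorname{Tr}^U_\Phi$ is
$$\tau(A)=I\big(x\mapsto\operatorname{tr}\Phi\,a(\varphi^{-1}x,x)\big).$$

Let $W^k$ be the Sobolev space with norm $\|s\|_k=\|(1+D^2)^{k/2}s\|_{L^2}$. Let $\|s\|_{k,X}$ be the infimum of $\|s'\|_k$ over sections $s'$ equal to $s$ near $X$. Write $K^r$ for the closed $r$-neighbourhood of $K$. All $O$-estimates in $t$ refer to $0<t\le1$.

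Hochs's algebra $\mathcal A=\mathcal A^L_{-\infty}(S)$ consists of the paths $A(t)$, $t>0$, of operators bounded from $W^l$ to $W^k$ for all integers $k,l$, such that for each $k,l$:

* **(A1)** $\|A(t)\|_{l\to k}=O(t^{-N})$ for some $N$.
* **(A2)** $\|A(t)s\|_{k,M\setminus K^r}\le\mu(r,t)\|s\|_l$ whenever $s$ is supported in a compact set $K$. Here $\mu(r,t)\to0$ as $r\to\infty$ for each $t$, and $\mu(r,t)=O(t^\infty)$ for each $r>0$.

We omit two clauses of the definition in [H]. The kernel bounds in its Definition 3.7 are automatic, by Lemma 1 below. Its Definition 3.4 also asks that $t^{-N}\mu(r,t)$ be non-decreasing for every $N$. This must be dropped, since it forces $\mu=0$ for $t<1$.

Let $\mathcal A^\Phi$ consist of the paths commuting with $\Phi$. Extend $\tau$ to matrices over its unitisation, with $\tau(1)=0$. The subgroup $\widetilde K_0\subset K_0(\mathcal A^\Phi)$ consists of the classes $[e]-[e_0]$ for which $\tau(e(t))-\tau(e_0(t))$ converges as $t\downarrow0$. The limit is the *trace* of the class. The index class $\operatorname{ind}^L(D)\in K_0(\mathcal A^\Phi)$ is recalled in §3, and its trace is denoted $\operatorname{ind}^U_\Phi(D)$.

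When $\varphi$ preserves an orientation and $\varphi,\Phi$ lie in compact groups of isometries, let $\mathrm{AS}$ be the Atiyah–Segal–Singer density on $F$, and put
$$L_j=\frac1{\operatorname{vol}U_j}\int_{F\cap U_j}\mathrm{AS}.$$

### The theorem

Write $\operatorname{vol}_F$ for the Riemannian measure on $F$, taken on each component. The two conditions are the following.

* **(N)** Almost fixed points are near fixed points: for each $r>0$, $d(x,\varphi x)$ has a positive lower bound on $\{x:d(x,F)\ge r\}$.
* **(E)** Few fixed points lie at the edge of the exhaustion: $\operatorname{vol}_F(F\cap\partial_1U_j)=o(\operatorname{vol}U_j)$.

**Theorem.**

1. *For $A\in\mathcal A$ and $B\in\mathcal A^\Phi$ we have $\tau([A(t),B(t)])=O(t^\infty)$. In particular, the trace is well defined on $\widetilde K_0$.*
2. *The class $\operatorname{ind}^L(D)$ always lies in $\widetilde K_0$, and $\operatorname{ind}^U_\Phi(D)=\tau(\gamma e^{-t^2D^2})+O(t^\infty)$.*
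3. *If $\inf_x d(x,\varphi x)>0$, then $\operatorname{ind}^U_\Phi(D)=0$.*
4. *Suppose that $\varphi$ preserves an orientation, that $\varphi$ and $\Phi$ lie in compact groups of isometries, and that $L_j$ converges. If (N) and (E) hold, then*
$$\operatorname{ind}^U_\Phi(D)=\lim_{j\to\infty}\frac1{\operatorname{vol}U_j}\int_{F\cap U_j}\mathrm{AS}.\tag{3}$$
5. *Part 4 is false if either (N) or (E) is omitted.*

### Previous work and what is new

For compact $M$, (3) is the theorem of Atiyah, Segal and Singer [AS]. Roe [R] treated the identity map on open manifolds, and Hochs and Wang [HW] treated compact fixed-point sets. Heitsch obtained related theorems using a cohomology-valued trace; see [BH, §6].

The general statement is Theorem 6.3 of Hochs [H], and I know of no other proof. It consists of part 3, of part 4 without (N) and (E), and of membership in $\widetilde K_0$ in those two cases. **By part 5, that statement is false as printed, so we prove it with these two conditions added.** The error is in [H, Proposition 6.1(b)]; see Remark 2.

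The argument in [H] has more than twenty intermediate results. It uses a symbol calculus for paths of operators, an auxiliary algebra depending on $D$ together with its multipliers, and a four-region decomposition followed by a double-limit lemma. None of these is needed here:

* The trace property follows from one truncation, which puts both variables of the commutator kernel inside $U$.
* The index class requires only Schwartz functions of $tD$.
* Uniformity along $F$ follows from the classical local theorem and Taylor's formula.

The rates in parts 1 and 2, the unconditional existence of the index, and the counterexamples are new. We also do not need $M_j$ to be $\varphi$-invariant, as is tacitly used in [H, §5].

No result of [H] is used. We take as known the uniform Sobolev embedding and the uniform bounds for normal coordinates and volumes of balls [R, §2], unit propagation speed of $e^{i\xi D}$ [C], and two classical heat kernel facts stated in §4.

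## 2. The trace property

For a kernel $a$, let $a^{>r}$ be its restriction to $\{d(x,y)>r\}$, extended by zero, and put
$$\|a\|_*=\sup|a|+\sup_x\|a(x,\cdot)\|_{L^2}+\sup_y\|a(\cdot,y)\|_{L^2}.$$

**Lemma 1.** *The space $\mathcal A$ is an algebra. If $A\in\mathcal A$ has kernels $a_t$, then $\|a_t\|_*=O(t^{-N})$ for some $N$, and $\|a_t^{>r}\|_*=O(t^\infty)$ for every $r>0$.*

*Proof.* Products clearly satisfy (A1). For (A2), split $Bs\in L^2$ into its parts on and off $K^r$. This shows that we may take
$$\mu_{AB}(2r,t)=\mu_A(r,t)\|B(t)\|_{l\to0}+\|A(t)\|_{0\to k}\,\mu_B(r,t).$$

By Sobolev embedding, $a_t$ is smooth with bounded derivatives. Also $|s(x)|\le C\|s\|_{n,X}$ for $x\in X$, and the delta sections $\delta_yv$ with $|v|=1$ are bounded in $W^{-n}$. The column $a_t(\cdot,y)v$ is $A(t)\delta_yv$. The row $a_t(x,\cdot)$ represents the map $s\mapsto(A(t)s)(x)$ on $L^2$.

So (A1), with $(l,k)=(-n,n)$, gives the first estimate. The second follows from (A2), taking $K=\{y\}$ for columns and $K=\operatorname{supp}s\subset\{y:d(x,y)>r\}$ for rows. ∎

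The next proof localises Roe's antisymmetry argument [R, §6].

**Lemma 2.** *If $A\in\mathcal A$ and $B\in\mathcal A^\Phi$, then $\tau([A(t),B(t)])=O(t^\infty)$, uniformly in $I$.*

*Proof.* Let $a,b$ be the kernels of $A(t),B(t)$. Since $\Phi[A,B]=[\Phi A,B]$, we have $\tau([A(t),B(t)])=I(f)$, where
$$f(x)=\int_M\big(T(x,y)-T(y,x)\big)\,dy,\qquad T(x,y)=\operatorname{tr}\big(\Phi\,a(\varphi^{-1}x,y)\,b(y,x)\big).$$
Replace $a$ and $b$ by zero where their arguments are more than $\delta/3$ apart. Call the resulting functions $T'$ and $f'$. By Lemma 1 and Cauchy–Schwarz, $\sup|f-f'|=O(t^\infty)$.

If $T'(x,y)\ne0$, then $d(x,y)$ and $d(\varphi^{-1}x,y)=d(x,\varphi y)$ are at most $\delta/3$. So $\varphi$ moves both $x$ and $y$ by at most $2\delta/3$. By (1), *both points lie in $U$*.

By antisymmetry, $T'(x,y)-T'(y,x)$ integrates to zero over $U_j\times U_j$. In the rest of $\int_{U_j}f'$ we have $y\in U\setminus M_j$ and $d(x,y)\le\delta/3$, so $x\in\partial_\delta U_j$. Hence
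$$\Big|\int_{U_j}f'\Big|\le C\sup|T'|\,\operatorname{vol}\partial_\delta U_j=o(\operatorname{vol}U_j)$$
for fixed $t$. By (2), $|I(f)|\le\sup|f-f'|=O(t^\infty)$. ∎

Thus $\tau$ is a trace on $\mathcal A^\Phi$ with values in functions of $t$ modulo $O(t^\infty)$. Like any trace, it descends to $K_0$. This proves part 1.

## 3. The index

The next lemma is the finite propagation argument of [CGT].

**Lemma 3.** *For every Schwartz function $g$, the path $g(tD)$ lies in $\mathcal A^\Phi$.*

*Proof.* Let $m=\max(k-l,0)$ and $p(g)=\sup_\lambda(1+|\lambda|)^m|g(\lambda)|$. The spectral theorem gives
$$\|g(tD)\|_{l\to k}\le(1+1/t)^m\,p(g),$$
which proves (A1).

Take $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define $g_R$ by $\hat g_R(\xi)=\beta(\xi/R)\hat g(\xi)$. Since $\hat g$ is Schwartz, $p(g-g_R)\le C_NR^{-N}$ for all $N$ and all $R\ge1$. By Fourier inversion, $g_R(tD)$ enlarges supports by at most $tR$.

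Taking $R=r/t$, we see that for $r\ge t$ the best constant in (A2) is at most $C_N(1+1/t)^m(t/r)^N$. For $r<t$ the same bound follows from the norm estimate. Since $N$ is arbitrary, (A2) holds. ∎

Put $H=e^{-t^2D^2/2}$ and $Q=(1-H^2)/D$. The class $\operatorname{ind}^L(D)$ is defined by applying the connecting map of $K$-theory to $D^+$, with parametrix $Q$. The standard formula for this map (cf. [CM, p. 356]) reads as follows. On $S^+\oplus S^-$ set
$$V=\begin{pmatrix}H&Q\\ D&-H\end{pmatrix},\qquad e=V\begin{pmatrix}1&0\\0&0\end{pmatrix}V=\begin{pmatrix}H^2&HQ\\ DH&1-H^2\end{pmatrix},\qquad e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Then $V^2=1$, so $e$ is idempotent, and $\operatorname{ind}^L(D)=[e]-[e_0]$. This is also the representative used in [H].

Each entry of $e-e_0$ has the form $t^ig(tD)\frac{1\pm\gamma}2$ with $g$ Schwartz and $i\in\{-1,0,1\}$. So it lies in $\mathcal A^\Phi$ by Lemma 3. Let $\kappa_t$ be the kernel of $e^{-t^2D^2}$, and put
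$$q_t(x)=\operatorname{tr}\big(\gamma\Phi\,\kappa_t(\varphi^{-1}x,x)\big),\qquad h(t)=\tau(e(t)-e_0)=\tau(\gamma H^2)=I(q_t).$$

*Proof of parts 2 and 3.* The path $H^2$ is $C^1$ in the norm $\|\cdot\|_{-n\to n}$, for which $\tau$ is continuous. The McKean–Singer identity and Lemma 2 give
$$h'(t)=-2t\,\tau(\gamma D^2H^2)=-t\,\tau([\gamma DH,DH])=O(t^\infty).$$
Integrating proves part 2. If $\inf_x d(x,\varphi x)>0$, then $\sup|q_t|=O(t^\infty)$ by Lemma 1, which proves part 3. ∎

## 4. The fixed-point formula

Assume the hypotheses of part 4. We use two classical facts.

**The heat parametrix** [BGV, §2.5]. *There is $r_0>0$ such that, uniformly for $d(x,y)\le r_0$,*
$$\kappa_t(x,y)=t^{-n}e^{-d(x,y)^2/4t^2}\,\Theta(t,x,y)+O(t).\tag{4}$$
*Here $\Theta$ is a polynomial in $t$ whose coefficients are locally determined and have bounded derivatives of every order.*

The uniformity is seen as follows. The coefficients solve transport equations along geodesics, so bounded geometry bounds their derivatives. A cut-off parametrix $P_s$ of high order therefore has $\|(\partial_s+D^2)P_s(\cdot,y)\|_n\le C$ for all $y$ and $s\le1$. Since $e^{-sD^2}$ is a contraction of $W^n$, Duhamel's formula bounds the error by $Cs$ in $W^n$, hence pointwise. Now put $s=t^2$.

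**The local equivariant index theorem** (Gilkey, Donnelly–Patodi; see [BGV, Theorems 6.11 and 6.16]). *For each $\chi\in C_c^\infty(M)$,*
$$\lim_{t\downarrow0}\int_M\chi q_t=\int_F\chi\,\mathrm{AS}.\tag{5}$$
*If $\sigma$ is the action of $d\varphi$ on the normal bundle of $F$, then $\mathrm{AS}$ is a universal polynomial in the curvatures, $\Phi$, $\sigma$, $(1-\sigma)^{-1}$ and $\det(1-\sigma)^{-1/2}$.*

This theorem is also the input in [H]. It is usually stated for closed manifolds, but concerns only the local coefficients in (4). It asserts no uniformity in $\chi$. For odd $n$ both sides vanish: the Clifford volume element is then odd, invertible, and commutes with $D$ and $\Phi$.

Fix $r_1\le r_0/2$, depending only on the geometry, such that normal coordinates on every ball $B(p,r_1)$ distort distances by a factor of at most $2$, and $d^2$ has uniformly bounded derivatives in them.

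**Lemma 4.** *The density $\mathrm{AS}$ is bounded. There is a constant $C$ such that, for all $p\in F$, $\chi\in C_c^\infty(B(p,r_1))$ and $t\le1$,*
$$\Big|\int_M\chi q_t-\int_F\chi\,\mathrm{AS}\Big|\le Ct\,\|\chi\|_{C^{n+1}}.$$

*Proof.* Assume $\|\chi\|_{C^{n+1}}\le1$. All constants below are independent of $p$ and $\chi$.

In normal coordinates $(u,v)\in\mathbb R^\nu\times\mathbb R^{n-\nu}$ at $p$, we have $\varphi(u,v)=(u,\sigma v)$ and $F=\{v=0\}$. A point $(0,v)$ with $|v|=r_1/2$ has distance at least $r_1/4$ from $F$. So (N) and linearity give $c>0$ with
$$|\sigma v-v|\ge c|v|\quad\text{for all }v.\tag{6}$$
Hence $\mathrm{AS}$ is bounded, and $\psi(x)=d(x,\varphi x)^2/4$ satisfies $\psi(u,v)\ge c'|v|^2$ with $c'>0$.

A Clifford connection is determined by its Dirac operator, so $\Phi$ preserves the connection. It is therefore a constant unitary matrix in a radially parallel frame. Inserting (4) and substituting $v=tw$ gives
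$$\int_M\chi q_t=t^{-\nu}G(t)+O(t),\qquad G(t)=\iint e^{-\psi(u,tw)/t^2}\,b(t,u,tw)\,du\,dw .$$
Here $b$ is $\chi\operatorname{tr}(\gamma\Phi\,\Theta(t,\varphi^{-1}x,x))$ times the volume factor. It has compact support in the ball and bounded derivatives up to order $n+1$.

Since $\psi\ge0$ vanishes on $\{v=0\}$,
$$\psi(u,tw)/t^2=\int_0^1(1-s)\,\partial_v^2\psi(u,stw)(w,w)\,ds.$$
This is smooth up to $t=0$ and is at least $c'|w|^2$. So the first $\nu+1$ derivatives in $t$ of the integrand of $G$ are bounded by $C(1+|w|)^{3\nu+3}e^{-c'|w|^2}$. Thus $G\in C^{\nu+1}[0,1]$ and $|G^{(\nu+1)}|\le C$.

By (5), $t^{-\nu}G(t)\to\int_F\chi\,\mathrm{AS}$. The Taylor polynomial of $G$ of degree $\nu$ at $0$ must therefore be $t^\nu\int_F\chi\,\mathrm{AS}$. The Taylor remainder is at most $Ct^{\nu+1}$, which proves the lemma. ∎

*Proof of part 4.* Let $6r=\min(1,\delta,r_1)$, and let $\{p_i\}$ be a maximal $r$-separated subset of $F$. The balls $B_i=B(p_i,3r)$ have bounded overlap, and they lie in $U$ by (1).

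Take bump functions $\beta_i\in C_c^\infty(B_i,[0,1])$, equal to $1$ on $B(p_i,2r)$, with uniformly bounded derivatives. Put $\chi_i=\beta_i\prod_{l<i}(1-\beta_l)$. These functions have uniformly bounded derivatives, and $\sum_i\chi_i\le1$, with equality where $d(x,F)<r$.

Let $J_j=\{i:B_i\subset M_j\}$. For $i\in J_j$ the balls $B(p_i,r/2)$ are disjoint and lie in $U_j$, so $\#J_j\le C\operatorname{vol}U_j$. Put
$$\eta_j=1_{U_j}-\sum_{i\in J_j}\chi_i .$$
Then $0\le\eta_j\le1_{U_j}$, and $\eta_j(x)=0$ unless $x\in\partial_1U_j$ or $d(x,F)\ge r$. Applying Lemma 4 to each $\chi_i$ and bounding the terms with $\eta_j$ directly, we get
$$|\operatorname{av}_jq_t-L_j|\le Ct+\sup_{d(x,F)\ge r}|q_t(x)|+\frac{\sup|q_t|\,\operatorname{vol}\partial_1U_j+C\operatorname{vol}_F(F\cap\partial_1U_j)}{\operatorname{vol}U_j}.$$
The second term is $O(t^\infty)$ by (N) and Lemma 1. The third tends to $0$ as $j\to\infty$, by regularity and (E). Hence
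$$\limsup_j|\operatorname{av}_jq_t-L_j|\longrightarrow0\qquad(t\downarrow0).\tag{7}$$
With $L=\lim L_j$, (2) now gives $|h(t)-L|=|I(q_t-L)|\to0$. This is (3). ∎

**Remark 1.** Condition (E) can be dropped if $L_j$ is defined by integrating over $F\cap(U_j\setminus\partial_1U_j)$. The boundary term on $F$ is then $\sum_{i\in J_j}\int_{F\cap\partial_1U_j}\chi_i\,\mathrm{AS}$. Each summand is bounded, and vanishes unless $B_i\subset\partial_2U_j$. So the sum is $O(\operatorname{vol}\partial_2U_j)=o(\operatorname{vol}U_j)$.

**Remark 2.** Conditions (N) and (E) serve only to prove (7). When $L_j$ converges, (7) is *equivalent* to the validity of (3) for every $I$. Indeed, the error in part 2 is uniform in $I$, and every limit point of $\operatorname{av}_jq_t$ equals $I(q_t)$ for some ultrafilter limit $I$.

In [H], (7) comes from Proposition 6.1(b). That proposition claims $|\int_Vq_t-\int_{F\cap V}\mathrm{AS}|\le R(t)\operatorname{vol}V$ for all relatively compact open $V$, with $R(t)\to0$. This fails when $V$ shrinks onto a piece of $F$ of positive codimension over which $\mathrm{AS}$ has nonzero integral.

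## 5. The two conditions

### When they are automatic

Condition (N) holds in each of the following cases.

* *$U$ lies in the open $r_1/4$-neighbourhood of $F$*, as for a thin version of the tubular neighbourhood proposed in [H]. Then (1) gives (N) at distance $r_1/4$. That is all the proof of (6) uses, and (6) gives (N) at smaller distances.
* *$\varphi$ has finite order.* An almost fixed point has a small orbit, whose Riemannian centre of mass is a nearby fixed point.
* *$\overline U$ is compact, or $\varphi$ commutes with a cocompact group of isometries.* This follows by compactness.

For (E), note that $\operatorname{vol}_F(F\cap\partial_1U_j)$ is at most a constant times the number of balls $B(p_i,r)$ meeting $F\cap\partial_1U_j$. Condition (E) holds in each of the following cases.

* *The $M_j$ are closed metric balls.* For each such $i$, the set $B_i\cap\partial_2U_j$ contains a ball of radius $r/2$, so regularity applies.
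* *Regularity holds on both sides of the boundary*, as in [R]. It suffices that $\{x\in U:d(x,M_j)<2,\ d(x,M\setminus M_j)<2\}$ has volume $o(\operatorname{vol}U_j)$, since this set contains each such ball.
* *$\varphi=\mathrm{id}$.* Then (E) is part of regularity.
* *$M$ is connected and $\overline U$ is compact.* Regularity at radius $\operatorname{diam}U+2$ makes $\partial_1U_j$ empty for large $j$.

The next two examples prove part 5. Both satisfy every hypothesis of [H, Theorem 6.3(b)].

### Without (E)

Let $M=\mathbb R^2\times\mathbb R^2$, $\varphi(z,w)=(z,-w)$ and $U=\{|w|<1\}$. Twist the spinor bundle by the trivial line bundle with connection $d+iz_1\,dz_2$, and let $\Phi$ be a spin lift. Then (N) holds, and $\mathrm{AS}=a\,|dz_1dz_2|$ for a constant $a\ne0$.

For $M_j=\{|z|\le j,\ |w|\le j\}$, part 4 gives the index $a/\pi$. Now add to $M_j$ the null set $\{|z|\le2j,\ w=0\}$. The exhaustion remains regular. The averages $\operatorname{av}_j$ are unchanged, and so is the index. But now $L_j=4a/\pi$.

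### Without (N)

We construct an isometry with no fixed points and nonzero index. It has "fixed points at infinity", a phenomenon that also appears in the topological theory of [KKT].

*The manifold.* Let $\Lambda=\{(a+b\sqrt2,\,a-b\sqrt2):a,b\in\mathbb Z\}$. Every nonzero $(x,y)$ in this lattice has $|xy|\ge1$. On $M=\mathbb R^2_{u,v}\times(\mathbb R^2_{x,y}/\Lambda)$, put $\rho=1+u^2+v^2$ and declare
$$du,\quad dv,\quad \theta^1=\rho\,dx,\quad\theta^2=\rho^{-1}dy$$
to be orthonormal. This metric is complete, since the projection to $\mathbb R^2_{u,v}$ is proper and $1$-Lipschitz.

With $f=\log\rho$ we have $d\theta^1=df\wedge\theta^1$ and $d\theta^2=-df\wedge\theta^2$. All derivatives of $f$ of positive order are $O(\rho^{-1/2})$. So the connection form in this frame, the curvature, and its covariant derivatives all tend to zero at infinity.

Near a point where $\rho=\rho_0$, use the coordinates $(u,v,\rho_0x,y/\rho_0)$. In them, nonzero lattice vectors have squared length $\rho_0^2x^2+\rho_0^{-2}y^2\ge2|xy|\ge2$. So the coordinate ball of radius $1/2$ about the point embeds. On it the metric is uniformly equivalent to the Euclidean one, with uniformly bounded derivatives. Hence $M$ has bounded geometry.

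*The operator.* Trivialise the spinor bundle by the frame, and twist it by the connection $d+i\alpha$, where $\alpha=u\theta^1+v\theta^2$. The form
$$d\alpha=(du+u\,df)\wedge\theta^1+(dv-v\,df)\wedge\theta^2$$
is bounded with all its covariant derivatives, so $S$ has bounded geometry. Moreover,
$$d\alpha\wedge d\alpha=-2\Big(1+\frac{2(u^2-v^2)}{\rho}\Big)\,du\wedge dv\wedge dx\wedge dy .$$

Take $U=M$ and the regular exhaustion $M_j=\{u^2+v^2\le j^2\}$. For the identity map, $\mathrm{AS}$ is $\pm d\alpha\wedge d\alpha/8\pi^2$ plus a Pontryagin form tending to zero at infinity. The term with $u^2-v^2$ averages to zero by symmetry. So part 4 gives
$$\operatorname{ind}^M_{\mathrm{id}}(D)=\pm\frac1{4\pi^2}.$$

*The isometry.* The compact torus $\mathbb R^2/\Lambda$ acts by translations, preserving the frame and $\alpha$. It therefore acts on the trivialised bundle $S$, commuting with $D$. Let $(\varphi,\Phi)$ be translation by $(0,1)$. Since $(0,1)\notin\Lambda$, we have $F=\emptyset$. So (E) holds and every $L_j$ is zero.

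The $y$-segment from $\varphi^{-1}m$ to $m$ has length $1/\rho$, and the connection form of $S$ evaluated on $\partial_y$ is $O(\rho^{-1/2})$. For fixed $t$, both $\kappa_t$ and $\nabla\kappa_t$ are bounded. Hence, in the trivialisation,
$$|\kappa_t(\varphi^{-1}m,m)-\kappa_t(m,m)|\le C_t\,\rho(m)^{-1/2}.$$
The averages of the right side tend to zero. By (2), $h(t)$ is the same for $\Phi$ as for the identity. Therefore
$$\operatorname{ind}^M_\Phi(D)=\pm\frac1{4\pi^2}\ne0=\lim_jL_j .$$
This completes the proof of the theorem. ∎

**Remark 3.** Separately from its main theorem, [H] states that the index vanishes for invertible $D$, and deduces an obstruction to positive scalar curvature. We do not recover these statements, because they fail. Give $\mathbb R^4$ a rotationally symmetric metric of uniformly positive scalar curvature with a cylindrical end. Take $\varphi=-1$, and let $U$ and the $M_j$ be balls about $0$. The spin Dirac operator is invertible, but both sides of (3) equal $\pm1/(4\operatorname{vol}U)$.

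## References

[AS] M. F. Atiyah and G. B. Segal, *The index of elliptic operators II*; M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*. Ann. of Math. 87 (1968), 531–545 and 546–604.

[BGV] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BH] M.-T. Benameur and J. L. Heitsch, *Geometric non-commutative geometry*, arXiv:1909.00063.

[C] P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.

[CGT] J. Cheeger, M. Gromov and M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[CM] A. Connes and H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990), 345–388.

[H] P. Hochs, *A Lefschetz fixed-point formula for noncompact fixed-point sets*, arXiv:2401.04544. Numbering refers to the January 2024 version.

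[HW] P. Hochs and H. Wang, *A fixed point theorem on noncompact manifolds*, Ann. K-Theory 3 (2018), 235–286.

[KKT] T. Kato, D. Kishimoto and M. Tsutaya, *Uniform Lefschetz fixed-point theory*, arXiv:2512.10182.

[R] J. Roe, *An index theorem on open manifolds I*, J. Differential Geom. 27 (1988), 87–113.
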